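\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\BM}{\mathbb B}
\newcommand{\CM}{\mathbb C}
\newcommand{\RM}{\mathbb R}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\Ss}{\mathcal S}
\newcommand{\GG}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vac}{|0\rangle}
\DeclareMathOperator{\diam}{diam}

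\begin{document}

\title[The groupoid description of interacting fermions]
{A short proof of the groupoid description of interacting fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesland and Prodan embedded the algebra of finite-range Galilean invariant
Hamiltonians of fermions on a Delone set in a pro-$C^\ast$-algebra whose
successive quotients are multiplier algebras of bi-equivariant groupoid
$C^\ast$-algebras. We prove their theorem by multiplying matrices indexed by
tuples of lattice points. The argument rests on one lemma: finite-range
covariant functions are stable under overlapping products and under summation
of a variable. The same lemma shows that, for every Delone set, the
bi-equivariant algebras are Morita equivalent to the one-fermion algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\scriptsize\tableofcontents}

\section{Introduction and Main Statements}\label{Sec:Intro}

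Spinless fermions on a Delone set $\Ll\subset\RM^d$ are described by
annihilation operators $a_p$, $p\in\Ll$, on the Fock space
$\bigoplus_{N\ge0}\Ff_N(\Ll)$. Let $\Dd(\Ll)$ be the $\ast$-algebra they
generate and let $\vac$ be the vacuum. A Hamiltonian that conserves the particle
number is built from formal $n$-body terms
\begin{equation}\label{Eq:Q}
Q=\frac1{n!}\sum_{u,v\in\Ll^n}q_\Ll(u,v)\,a(u)^\ast a(v),
\qquad a(v):=a_{v_n}\cdots a_{v_1},\quad n\ge1 .
\end{equation}
The coefficient $q$ is antisymmetric in $u$ and in $v$, has finite range,
depends continuously on $(\Ll,u,v)$, and does not change when these data are
translated together. We write $\Aa_n$ for the space of such coefficients (see
Definition~\ref{Def:Local}). The monomial $a(u)^\ast a(v)$ commutes with $a_p$
and $a_p^\ast$ unless $p$ occurs in $u$ or $v$. So only finitely many terms
contribute to $\ad_Q(A):=\imath[A,Q]$ for $A\in\Dd(\Ll)$. The derivations $\ad_Q$
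generate an algebra $\dot\Sigma(\Ll)$ of linear maps on $\Dd(\Ll)$.

For one fermion, the work of Bellissard \cite{Bel} and Kellendonk \cite{Kel}
places such Hamiltonians in the $C^\ast$-algebra of an \'etale groupoid $\Gg_1$.
Mesland and Prodan \cite{MP} extended this picture to $N$ fermions. To a Delone
set $\Ll_0$, with hull $\Omega_{\Ll_0}$, they attached groupoids $\Gg_N$ with
2-actions of the permutation groups $\Ss_N$, and the bi-equivariant algebras
\[
B_N:=C^\ast_{r,\Ss_N}(\Gg_N,\CM).
\]
These objects and the left regular representations $\pi_\Ll$ are defined in
section~\ref{Sec:Groupoid}.

On the physical side, the Fock representation of $\dot\Sigma(\Ll)$ is
\begin{equation}\label{Eq:Fock}
\dot\pi(\Qq)\,A\vac:=\Qq(A)\vac,\qquad A\in\Dd(\Ll).
\end{equation}
We will see that it is well defined and splits into representations $\pi^N$ by
bounded operators on the sectors $\Ff_N(\Ll)$. For $N\ge1$, put
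\[
\HH_N:=\pi^N\big(\dot\Sigma(\Ll)\big),\qquad
\GG_N:=\text{norm closure of }\{\pi^N(\ad_Q): q\in\Aa_N\},
\]
and let $\HH_0=\GG_0=\CM$. Thus $\HH_N$ involves all interactions and $\GG_N$ only
the $N$-body ones. The statement below is \cite[Theorem~1.2]{MP}, together with
the embedding and \'etaleness results that accompany it there. The symbol $\Mm$
denotes the multiplier algebra.

\begin{theorem}[\cite{MP}]\label{Th:Main}
Let $\Ll_0$ be a Delone set, $\Ll\in\Omega_{\Ll_0}$ and $N\ge1$.
\begin{enumerate}[\rm (i)]
\item $\Gg_N$ is a second countable, locally compact, Hausdorff, \'etale
groupoid with a 2-action of $\Ss_N$, and $B_N$ is a separable $C^\ast$-algebra.
\item $\GG_N=\pi_\Ll(B_N)$ and $\HH_N\subset\Mm(\GG_N)$. The Fock representation
gives embeddings of $\ast$-algebras into a pro-$C^\ast$-algebra,
\[
\dot\Sigma(\Ll)/\ker\dot\pi\ \rightarrowtail\
\varprojlim_N\bigoplus_{n=0}^N\HH_n\ \rightarrowtail\
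\HH(\Ll):=\varprojlim_N\bigoplus_{n=0}^N\Mm(\GG_n).
\]
\item The kernels $\Jj_N$ of the epimorphisms
$\HH(\Ll)\twoheadrightarrow\bigoplus_{n=0}^N\Mm(\GG_n)$ form a filtration by
closed two-sided ideals, and
\[
\Jj_{N-1}/\Jj_N=\pi_\Ll\big(\Mm(B_N)\big).
\]
If $\Ll=\Ll_0$, then $\pi_\Ll$ is faithful and this quotient is isomorphic to
$\Mm(B_N)$.
\end{enumerate}
\end{theorem}

Our proof reads a coefficient as a matrix on $\ell^2(\Ll^N)$, with repeated
points allowed, and keeps all fermionic signs in the antisymmetrizing projection
$P$. Groupoid convolution is then matrix multiplication, and $Q$ acts on
$\Ff_N(\Ll)$ as $\binom Nn P(q_\Ll\otimes1)$. It remains to see that
$(q\otimes1)f$ is continuous and of finite range whenever $q$ and $f$ are. The
reason is that two bounded clusters with a common point form a bounded cluster.

\begin{remark}{\rm
The only earlier proof known to us is that of \cite[Sections~4--6]{MP}, whose
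conclusions are surveyed in \cite{Pro1}. It passes through normal-ordered
expansions in the CAR algebra, frames in Fock space, many-body covers
topologized by neighborhood bases, Bratteli's ideal structure of the gauge
invariant CAR algebra \cite{Bra}, and the classification of derivations of the
compact operators. None of these is used here. We retain from \cite{MP} the
definitions, the cutoff in Proposition~\ref{Pro:Faithful}(a), and the plan of
showing that the $N$-body terms form an ideal which comes from $\Gg_N$. No result
of \cite{MP} is assumed.
}$\Diamond$\end{remark}

\begin{remark}{\rm
Our local functions are the many-variable version of the kernels of finite range
of Lenz and Stollmann \cite[Definition~4.1]{LS2}. The formula for $Q$ on a sector
is standard second quantization (see \cite[Section~5.2]{BR}), and appears in frame
notation in \cite[Section~5.5]{MP}. Buchholz \cite{Buc} describes gauge invariant
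observables of bosons in a related way, by symmetrized operators $C\otimes1$ and
an inverse limit over the particle number. Bi-equivariant algebras are also the
subject of the recent preprint \cite{Pro2}, whose text we were unable to consult.
}$\Diamond$\end{remark}

Section~\ref{Sec:Local} proves the lemma on local functions.
Sections~\ref{Sec:Groupoid} and~\ref{Sec:Dynamics} express the groupoid algebra
and the Hamiltonians as matrices, which completes the proof.
Section~\ref{Sec:Discussion} contains complements, including the Morita
equivalence.

\section{Local Functions over the Space of Delone Sets}\label{Sec:Local}

\subsection{Background: Spaces of patterns}
Fix $0<r<R$. Let $\Del$ consist of the sets $\Lambda\subset\RM^d$ that meet every
closed ball of radius $R$ and whose distinct points are at least $2r$ apart. In
its usual topology, $\Del$ is compact and metrizable and $\RM^d$ acts continuously
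by translations \cite{BHZ,LS1}. Convergence $\Lambda_k\to\Lambda$ means:
\begin{enumerate}
\item[(T1)] each $p\in\Lambda$ is the limit of a sequence $p_k\in\Lambda_k$;
\item[(T2)] each accumulation point of a sequence $p_k\in\Lambda_k$ lies in
$\Lambda$.
\end{enumerate}
The hull $\Omega_{\Ll_0}$ is the closure of the set of translates of
$\Ll_0\in\Del$. For $m\ge1$, let
\[
X_m:=\{(\Lambda;z)\in\Del\times(\RM^d)^m: z\in\Lambda^m\},\qquad
Z_m:=\{(\Lambda;z)\in X_m: z_1=0\}.
\]
By (T2), both are closed in $\Del\times(\RM^d)^m$. A condition $z_i=z_j$ defines a
clopen subset of $X_m$, because it is equivalent to $|z_i-z_j|<2r$. Each point of
$X_m$ is moved into $Z_m$ by exactly one translation, and the result
\[
[\Lambda;z]:=(\Lambda-z_1;\,z-z_1)\in Z_m
\]
depends continuously on $(\Lambda;z)$. So $Z_m$ is the orbit space $X_m/\RM^d$.

\subsection{Local functions and their matrices}

\begin{definition}\label{Def:Local}
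A continuous function $(\Lambda;z)\mapsto f_\Lambda(z)\in\CM$ on $X_m$ is local if
it is translation invariant and vanishes whenever $\diam z>\rho$, for some finite
range $\rho$. We denote the space of local functions by $\Cc_m$. The space
$\Aa_n\subset\Cc_{2n}$ consists of those that are antisymmetric in the first $n$
points and in the last $n$ points.
\end{definition}

The sets $\{\diam z\le\rho\}\subset Z_m$ are compact, and each compact subset of
$Z_m$ lies in one of them. Restriction therefore gives an identification
\begin{equation}\label{Eq:Cc}
\Cc_m=C_c(Z_m).
\end{equation}

\begin{remark}{\rm
An ordered $n$-point subset of $\Lambda$ is a tuple of distinct points, and the
$n$-body cover of \cite[Section~5.3]{MP} is the clopen set of such tuples in $X_n$.
Indeed, its basic neighborhoods ask that the pattern and each listed point move
only a little. Antisymmetric functions vanish on all other tuples. So, by
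\eqref{Eq:Cc}, $\Aa_n$ is exactly the space of continuous bi-equivariant
coefficients of \cite[Section~5.4]{MP}.
}$\Diamond$\end{remark}

\begin{lemma}\label{Le:Local}
Let $m\ge1$.
\begin{enumerate}[\rm (a)]
\item Forgetting the last point is a local homeomorphism $Z_{m+1}\to Z_m$.
\item If $f\in\Cc_{m+1}$, then $\sum_{p\in\Lambda}f_\Lambda(z,p)$ defines an
element of $\Cc_m$.
\item The product of two local functions that share at least one point variable
is a local function of all the points involved, listed in any order.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map is continuous. It is injective on the open set where the last point
lies in a given open ball of radius $r$. It is open because, by (T1), a sequence
$(\Lambda_k;z^k)\to(\Lambda;z)$ lifts to a sequence converging to any prescribed
preimage $(\Lambda;z,p)$.

(b) The sum is finite and translation invariant, so by \eqref{Eq:Cc} it suffices
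to show that it lies in $C_c(Z_m)$. By (a) and a finite partition of unity, we may
assume that $f$ is supported in an open subset of $Z_{m+1}$ that is mapped
homeomorphically onto an open subset of $Z_m$. The sum is then $f$ itself,
transported to that subset and extended by zero.

(c) Continuity and invariance are clear. Where both factors are nonzero, every
point is within the range of one of them from a shared point. So the range of the
product is at most the sum of the two ranges.
\end{proof}

For $f\in\Cc_{m+n}$ with $m,n\ge1$, we read $f_\Lambda(x,y)$ as a matrix with rows
$x\in\Lambda^m$ and columns $y\in\Lambda^n$. Its entries are uniformly bounded by
\eqref{Eq:Cc}. So is the number of nonzero entries in a row or column, by finite
range and uniform discreteness. By the Schur test, $f_\Lambda$ is a bounded
operator $\ell^2(\Lambda^n)\to\ell^2(\Lambda^m)$. Matrix operations on local
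functions are performed for each $\Lambda$ separately.

Permutations act on tuples by $(\sigma x)_i=x_{\sigma^{-1}(i)}$. The $N$-fermion
sector is the range of the antisymmetrizing projection:
\[
(P\psi)(x):=\frac1{N!}\sum_{\sigma\in\Ss_N}(-1)^\sigma\psi(\sigma x),
\qquad \Ff_N(\Lambda):=P\,\ell^2(\Lambda^N).
\]
Permuting the variables preserves locality, so $\Aa_N=P\,\Cc_{2N}P$.

\begin{corollary}\label{Co:Ideal}
If $1\le n\le N$, $q\in\Aa_n$ and $f\in\Aa_N$, then $P(q\otimes1)f\in\Aa_N$. In
particular, $\Aa_N$ is a $\ast$-algebra.
\end{corollary}

\begin{proof}
Write $x=(u,z)\in\Lambda^n\times\Lambda^{N-n}$. The entries of $g:=(q\otimes1)f$
are
\[
g_\Lambda(x,y)=\sum_{v\in\Lambda^n}q_\Lambda(u,v)\,f_\Lambda\big((v,z),y\big).
\]
The two factors share $v$, so $g$ is local by Lemma~\ref{Le:Local}(c) and (b).
Since $f=fP$, we get $Pg=PgP\in\Aa_N$. The case $n=N$ gives closure under
products, and closure under adjoints is clear.
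\end{proof}

\section{The Bi-Equivariant Groupoid Algebra as an Algebra of Matrices}
\label{Sec:Groupoid}

\subsection{Background: Groupoid $C^\ast$-algebras}
Let $\Gg$ be a second countable, locally compact, Hausdorff, \'etale groupoid with
range and source maps $\mathfrak r$ and $\mathfrak s$. Each unit $e$ gives a left
regular representation of the convolution $\ast$-algebra $C_c(\Gg)$ on
$\ell^2(\mathfrak s^{-1}(e))$, in which $\pi_e(f)$ has the matrix entries
$f(\alpha\beta^{-1})$. The expression $\sup_e\|\pi_e(f)\|$ is a norm, and the
completion $C^\ast_r(\Gg)$ is separable \cite{Ren,SSW}.

A bisection is a continuous section $b$ of $\mathfrak s$ such that
$\mathfrak r\circ b$ is a homeomorphism of the unit space. Bisections multiply by
$(bb')(e)=b(\mathfrak r(b'(e)))\,b'(e)$. Following \cite{MP}, a 2-action of $\Ss_N$
is a homomorphism $\sigma\mapsto\tau_\sigma$ into the group of bisections. A
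function $f\in C_c(\Gg)$ is bi-equivariant if
\begin{equation}\label{Eq:BiEq}
f\big(\tau_\sigma(\mathfrak r(\alpha))\,\alpha\,
\tau_{\sigma'}(\mathfrak s(\alpha))^{-1}\big)
=(-1)^\sigma(-1)^{\sigma'}f(\alpha)
\end{equation}
for all $\alpha,\sigma,\sigma'$. The closure of these functions in $C^\ast_r(\Gg)$
is $C^\ast_{r,\Ss_N}(\Gg,\CM)$.

\subsection{The groupoid $\Gg_N$}
Write $\Lambda^{(N)}$ for the $N$-tuples of distinct points of $\Lambda$. In our
notation, the definitions of \cite[Sections~6.3--6.4]{MP} read as follows.

\begin{definition}
The groupoid $\Gg_N$ is the closed subspace
\[
\Gg_N:=\big\{[\Lambda;x,y]:\Lambda\in\Omega_{\Ll_0},\ x,y\in\Lambda^{(N)}\big\}
\subset Z_{2N},
\]
with product, inverse and 2-action
\begin{gather*}
[\Lambda;x,y]\,[\Lambda;y,z]=[\Lambda;x,z],\qquad
[\Lambda;x,y]^{-1}=[\Lambda;y,x],\\
\tau_\sigma[\Lambda;x,x]=[\Lambda;\sigma x,x].
\end{gather*}
The elements $[\Lambda;x,y]$ and $[\Lambda';x',y']$ are composable when
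$[\Lambda;y]=[\Lambda';x']$.
\end{definition}

\begin{proposition}\label{Pro:Etale}
$\Gg_N$ is a second countable, locally compact, Hausdorff, \'etale groupoid, and
$\tau$ is a 2-action.
\end{proposition}

\begin{proof}
The first three properties pass from $\Del\times(\RM^d)^{2N}$ to closed subsets.
Translations act freely on tuples. Hence a composable string can be written as
$[\Lambda;x,y],[\Lambda;y,z],\dots$ over a single $\Lambda$, uniquely up to a common
translation. The operations are therefore well defined, and the groupoid axioms
and the identity $\tau_\sigma\tau_{\sigma'}=\tau_{\sigma\sigma'}$ follow from the
rule $(x,y)(y,z)=(x,z)$.

Inversion and $\tau_\sigma$ are continuous because the bracket is. The product of
composable points $(\Lambda;x,y)$ and $(\Lambda';x',y')$ of $Z_{2N}$ is
$(\Lambda;x,y'+y_1)$, which is continuous too. Each $\tau_\sigma$ is a bisection,
since $\mathfrak r\circ\tau_{\sigma^{-1}}$ inverts $\mathfrak r\circ\tau_\sigma$.

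Finally, identify the unit space with a subspace $Y\subset Z_N$ by
$[\Lambda;x,x]\mapsto[\Lambda;x]$. Forgetting $y$ is a local homeomorphism
$Z_{2N}\to Z_N$, by Lemma~\ref{Le:Local}(a). The range map is its restriction to
$\Gg_N$, which is open in the preimage of $Y$. So $\mathfrak r:\Gg_N\to Y$ is a
local homeomorphism.
\end{proof}

\subsection{Left regular representations}
The source fiber at a unit $[\Lambda;w,w]$ is in bijection with $\Lambda^{(N)}$
through $x\mapsto[\Lambda;x,w]$, again because translations act freely on tuples.
Since $[\Lambda;x,w][\Lambda;y,w]^{-1}=[\Lambda;x,y]$, the regular representation
sends $g\in C_c(\Gg_N)$ to the matrix $g[\Lambda;x,y]$ on $\ell^2(\Lambda^{(N)})$.
This does not depend on $w$, and we call it $\pi_\Lambda(g)$. Thus
\begin{equation}\label{Eq:Reg}
\pi_\Lambda(f|_{\Gg_N})=f_\Lambda,\qquad f\in\Aa_N,\quad\Lambda\in\Omega_{\Ll_0}.
\end{equation}
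Here $f_\Lambda=Pf_\Lambda P$, so we regard both sides as operators on the subspace
$\Ff_N(\Lambda)$ of $\ell^2(\Lambda^{(N)})$.

\begin{proposition}\label{Pro:Onto}
Restriction to $\Gg_N$ is a $\ast$-homomorphism from $\Aa_N$ onto the
bi-equivariant functions. Hence $B_N$ is a separable $C^\ast$-algebra, and
$\pi_\Ll(B_N)$ is the norm closure of $\{f_\Ll: f\in\Aa_N\}$.
\end{proposition}

\begin{proof}
Restriction respects products and adjoints by \eqref{Eq:Reg}, since the
$\pi_\Lambda$ jointly separate the elements of $C_c(\Gg_N)$. Condition
\eqref{Eq:BiEq} says precisely that $g[\Lambda;x,y]$ is antisymmetric in $x$ and in
$y$. Given such a $g$, the Tietze theorem extends it from the closed set $\Gg_N$ to
some $f\in C_c(Z_{2N})=\Cc_{2N}$. Then $PfP\in\Aa_N$ also restricts to $g$. The last
claim holds because a representation of a $C^\ast$-algebra has closed range.
\end{proof}

\begin{proposition}\label{Pro:Faithful}
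The representation $\pi_\Ll$ of $B_N$ on $\Ff_N(\Ll)$ is {\rm (a)} nondegenerate,
and {\rm (b)} faithful if $\Ll=\Ll_0$.
\end{proposition}

\begin{proof}
(a) Take $w\in C_c(\RM)$ with $w=1$ on $[0,\rho]$. The function
$e_\Lambda(x,y)=w(\diam x)\,\delta_{x,y}$ is local, and $Pe_\Ll P$ fixes every
vector of $\Ff_N(\Ll)$ supported on tuples of diameter at most $\rho$. As $\rho$
varies, these vectors are dense.

(b) Let $f\in\Aa_N$ and write $\Lambda\in\Omega_{\Ll_0}$ as a limit of translates
$\Lambda_k$ of $\Ll_0$. By (T1) and the continuity of $f$, each finite submatrix of
$f_\Lambda$ is a limit of submatrices of $f_{\Lambda_k}$. These have norm at most
$\|f_{\Lambda_k}\|=\|f_{\Ll_0}\|$. Hence $\|f_\Lambda\|\le\|f_{\Ll_0}\|$, and
$\pi_{\Ll_0}$ is isometric on $B_N$.
\end{proof}

\section{Interacting Fermions: The Algebra of Hamiltonians}\label{Sec:Dynamics}

\subsection{Fock representation}
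The annihilation operators act by $(a_p\psi)(z)=\sqrt N\,\psi(p,z)$ for
$\psi\in\Ff_N(\Ll)$, and by zero on $\Ff_0=\CM\vac$. Iterating, we obtain
\begin{equation}\label{Eq:Ann}
(a(v)\psi)(z)=\sqrt{N!/(N-n)!}\;\psi(v,z),\qquad v\in\Ll^n,\quad n\le N,
\end{equation}
while $a(v)\psi=0$ for $n>N$. In particular, $a(x)^\ast\vac=\sqrt{N!}\,P\delta_x$
for $x\in\Ll^N$. So $\Dd(\Ll)\vac$ consists of the finite sums of finitely
supported vectors from the sectors.

\begin{proposition}\label{Pro:Fock}
Formula \eqref{Eq:Fock} defines a representation of $\dot\Sigma(\Ll)$ that preserves
the sectors and is bounded on each of them. For $q\in\Aa_n$, we have
$\pi^N(\ad_Q)=-\imath Q_N$, where $Q_N=0$ for $N<n$ and
\begin{equation}\label{Eq:QN}
Q_N=\binom Nn P(q_\Ll\otimes1)\big|_{\Ff_N(\Ll)}\qquad\text{for }N\ge n .
\end{equation}
\end{proposition}

\begin{proof}
By finite range, only finitely many terms of \eqref{Eq:Q} are nonzero on a given
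vector of $\Dd(\Ll)\vac$. So $Q$ is an operator on this space. It preserves the
sectors, vanishes on those with $N<n$, and satisfies $\ad_Q(A)=\imath(AQ-QA)$.
Since $Q\vac=0$, we get
\[
\ad_Q(A)\vac=-\imath\,QA\vac .
\]
Hence \eqref{Eq:Fock} is well defined for the generators, and so for their sums and
compositions. For finitely supported $\phi,\psi\in\Ff_N(\Ll)$ with $N\ge n$,
\eqref{Eq:Ann} gives
\begin{align*}
\langle\phi,Q\psi\rangle
&=\frac1{n!}\sum_{u,v}q_\Ll(u,v)\,\langle a(u)\phi,a(v)\psi\rangle\\
&=\binom Nn\sum_{u,v,z}\overline{\phi(u,z)}\,q_\Ll(u,v)\,\psi(v,z).
\end{align*}
This is \eqref{Eq:QN}, and $Q_N$ is bounded because $q_\Ll$ is.
\end{proof}

\subsection{Proof of Theorem~\ref{Th:Main}}
We use two general facts about multipliers.
\begin{enumerate}
\item[(M1)] If a $C^\ast$-algebra $B$ acts faithfully and nondegenerately on a
Hilbert space, then $\Mm(B)$ is the algebra of bounded operators $T$ with
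$TB\subset B$ and $BT\subset B$ \cite[3.12.3]{Ped}.
\item[(M2)] A surjective $\ast$-homomorphism between separable $C^\ast$-algebras
extends uniquely to a surjective $\ast$-homomorphism of their multiplier algebras
\cite[Theorem~4.2]{APT}, \cite[3.12.10]{Ped}.
\end{enumerate}
The second is needed only when $\Ll\ne\Ll_0$.

\smallskip
(i) This is contained in Propositions~\ref{Pro:Etale} and~\ref{Pro:Onto}.

\smallskip
(ii) For $n=N$, formula \eqref{Eq:QN} reads $Q_N=q_\Ll$. So $\GG_N$ is the closure
of $\{f_\Ll:f\in\Aa_N\}$, which is $\pi_\Ll(B_N)$ by Proposition~\ref{Pro:Onto}. For
any $n$, formula \eqref{Eq:QN} and Corollary~\ref{Co:Ideal} give
$Q_N\GG_N\subset\GG_N$. The adjoint of $Q_N$ is the operator attached to
$q^\ast\in\Aa_n$, so $\GG_NQ_N\subset\GG_N$ as well. By
Proposition~\ref{Pro:Faithful}(a) and (M1), $Q_N\in\Mm(\GG_N)$. These operators
generate $\HH_N$, so $\HH_N$ is a $\ast$-subalgebra of $\Mm(\GG_N)$.

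The two inverse limits are the products $\prod_n\HH_n\subset\prod_n\Mm(\GG_n)$, the
latter with the product of the norm topologies. The homomorphism
$\Qq\mapsto(\pi^n(\Qq))_n$ has kernel $\ker\dot\pi$. It turns the involution of
\cite{MP}, given on generators by $\ad_Q\mapsto-\ad_{Q^\ast}$, into the operator
adjoint.

\smallskip
(iii) The ideal $\Jj_N$ consists of the sequences that vanish in the places
$n\le N$. These ideals are closed, decrease with $N$, and intersect in zero.
Evaluation in place $N$ gives
\[
\Jj_{N-1}/\Jj_N=\Mm(\GG_N)=\Mm\big(\pi_\Ll(B_N)\big).
\]
If $\Ll=\Ll_0$, then $\pi_\Ll:B_N\to\GG_N$ is an isomorphism by
Proposition~\ref{Pro:Faithful}(b), so it extends to an isomorphism
$\Mm(B_N)\to\Mm(\GG_N)$. For any other $\Ll\in\Omega_{\Ll_0}$, it extends to a
surjection by (M2). \qed

\section{Discussion and Complements}\label{Sec:Discussion}

\subsection{Derivations of the compact operators}
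In \cite[Section~6.1]{MP}, the algebras $\HH_N$ are first introduced through
derivations of the compact operators. We check that this gives the same algebras.
If $A\in\Dd(\Ll)$ conserves the particle number, then so does $\ad_Q(A)$, and it
acts on $\Ff_N(\Ll)$ as $\imath[A,Q_N]$. By \eqref{Eq:Ann}, the monomials
$a(x)^\ast a(y)$ with $x,y\in\Ll^N$ act there as
$N!\,|P\delta_x\rangle\langle P\delta_y|$, and these span a dense subspace of the
compact operators. So the operators that implement the induced derivation are
exactly $Q_N+\CM1$. They generate our $\HH_N$, because the one-body coefficient
$q_\Lambda(p,p')=\delta_{p,p'}$ gives $Q_N=N\cdot1$.

This also recovers the companion statement of \cite[Section~6.2]{MP} on
$\dot\Sigma(\Ll)$ itself. Each $\Qq$ induces a map $K\mapsto\sum_iS_iKT_i$ on the
compact operators, with finitely many $S_i,T_i\in\HH_N$. Testing on rank-one
operators shows that this map determines the tensor $\sum_iS_i\otimes T_i$. We
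obtain homomorphisms $\dot\Sigma(\Ll)\to\HH_N\otimes\HH_N^{\rm op}$. By
Theorem~\ref{Th:Main}(ii), the quotient of $\dot\Sigma(\Ll)$ by their common kernel
embeds in $\prod_N\Mm(\GG_N)\otimes\Mm(\GG_N)^{\rm op}$.

\subsection{Morita equivalence}
The following statement is proved in \cite[Section~7]{MP} for perturbations of
periodic lattices. It was not expected to hold in general \cite[Remark~1.6]{MP}.
It follows by applying Lemma~\ref{Le:Local} to rectangular matrices.

\begin{proposition}
For every Delone set $\Ll_0$ and every $N\ge1$, the algebras $B_N$ and
$C^\ast_r(\Gg_1)$ are Morita equivalent.
\end{proposition}

\begin{proof}
Take $\Ll=\Ll_0$, so that $B_N\simeq\GG_N$ and $C^\ast_r(\Gg_1)\simeq\GG_1$. Let $E$
be the norm closure of $\{Pk_\Ll:k\in\Cc_{N+1}\}$ in
$\BM(\ell^2(\Ll),\Ff_N(\Ll))$. By Lemma~\ref{Le:Local}, $E$ is a
$\GG_N$-$\GG_1$-bimodule with $EE^\ast\subset\GG_N$ and $E^\ast E\subset\GG_1$. We
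must show that the closed ideals spanned by $EE^\ast$ and $E^\ast E$ are the whole
algebras.

Give $(\RM^d)^N$ the norm $\|x\|=\max_i|x_i|$ and fix $\rho>0$. Choose finitely many
real $\varphi_j\in C_c((\RM^d)^N)$, with supports of diameter less than $2r$, such
that $\sum_j\varphi_j(x)^2=1$ for $\|x\|\le\rho$. Define local functions by
\[
k_j(x,p)=\varphi_j(x-p)\quad\text{if }x\in\Lambda^{(N)}\text{ and }x_1=p,
\qquad k_j(x,p)=0\quad\text{otherwise},
\]
and evaluate them at $\Lambda=\Ll$. Each row and each column of $k_j$ has at most
one nonzero entry. So $\sum_jk_jk_j^\ast$ is diagonal, with entry $1$ at every
$x\in\Ll^{(N)}$ of diameter at most $\rho$. It follows that
$\sum_j(Pk_j)(Pk_j)^\ast f_\Ll=f_\Ll$ for all $f\in\Aa_N$ of range at most $\rho$.
Since $\rho$ is arbitrary, the first ideal is $\GG_N$.

Now suppose $k_j(x,p)\,k_j(\sigma x,p')\ne0$. Then $\|(x-p)-(\sigma x-p')\|<2r$. The
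tuples $x$ and $\sigma x$ have the same barycenter, so averaging over the $N$
entries gives $|p-p'|<2r$. Hence $p=p'$, then $\sigma x=x$, and finally $\sigma$ is
the identity. Therefore
\[
\sum_j(Pk_j)^\ast(Pk_j)=\frac1{N!}\sum_jk_j^\ast k_j .
\]
Choose $\rho$ so large that every ball of radius $\rho$ contains at least $N$ points
of $\Ll$. The right side is then diagonal with all entries at least $1/N!$. It is
invertible in the unital algebra $\GG_1$, so the second ideal is $\GG_1$.
\end{proof}

In particular, the $K$-groups of $B_N$ do not depend on $N$. This says nothing about
the $K$-groups of $\Mm(B_N)$, where the Hamiltonians with $n<N$ belong.

\end{document}
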